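# Ordering a tree by first differences: a simple proof of the Antolín–Dicks–Šunić theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antolín, Dicks and Šunić proved that if each edge group of a graph of groups is left relatively convex in its vertex groups, then each vertex group is left relatively convex in the fundamental group. We prove this from one rule: compare two vertices of the Bass–Serre tree at the least edge between them, and two edges at the least vertex between them. The rule is a valid recursion, and the resulting relation is an order because it is lexicographic. We also shorten the proof of their Burns–Hale criterion and recover their results on maximal cyclic subgroups.

## 1. Introduction

An *order* is a strict total order. A subgroup $H$ of a group $G$ is *left relatively convex* in $G$ if $G/H$ has a $G$-invariant order. Equivalently, $H$ is the stabilizer of a point in some order-preserving action of $G$. We do not assume that $G$ is left orderable.

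A *$G$-tree* is a tree on which $G$ acts, in which each edge $e$ has an initial vertex $\iota e$ and a terminal vertex $\tau e$, and the maps $\iota,\tau$ commute with the action. No finiteness or countability is assumed. We write $G_t$ for the stabilizer of a vertex or edge $t$.

**Theorem A** (Antolín–Dicks–Šunić [1, §3]). *Let $T$ be a $G$-tree such that, for every edge $e$, the group $G_e$ is left relatively convex in $G_{\iota e}$ and in $G_{\tau e}$. Then $G_t$ is left relatively convex in $G$ for every vertex or edge $t$. If some $G_t$ is left orderable, then so is $G$. If the input orders are given effectively, then so are the output orders.*

Its equivalent form for graphs of groups is Corollary 2 below. The other general theorem of [1] extends the criterion of Burns and Hale [4].

**Theorem B** ([1, §2]). *Let $A\le G$. Suppose that, for every nonempty finite $Y\subseteq G\setminus A$, the group $\langle Y\rangle$ has a proper left relatively convex subgroup containing $\langle Y\rangle\cap A$. Then $A$ is left relatively convex in $G$.*

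### Previous proofs

The hypothesis of Theorem A orders the edges at each vertex. The difficulty is to assemble these local orders into one invariant order.

The simplest previous proof that I know is the one in [1], which quotes this step from Dicks and Šunić [10]. They attach a sign $\pm1$ to each edge and each turn of the path from $x$ to $y$, let $r(x,y)$ be the sum of the signs, and put $x<y$ when $r(x,y)>0$. They then prove four things:

1. $r(x,y)\ne0$ for $x\ne y$, by parity;
2. $r(x,y)=-r(y,x)$;
3. $r(x,y)+r(y,z)+r(z,x)\le1$, by a cancellation argument that treats tripods and segments separately;
4. any integer-valued function with these three properties defines an order.

A path count of the same kind appears in Göös, Hirvonen and Suomela [12, Appendix A.2].

Chiswell [5] had earlier obtained left orderability for graphs of left-ordered groups with convex edge groups, by a non-constructive argument based on work of Bludov and Glass. Orderability of free products goes back to Vinogradov. It has proofs using ordered rings, such as Bergman's [3], and a recent proof using actions on the line, by Alonso and Rivas [2].

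The proof of Theorem B in [1] follows Burns and Hale. It combines an induction with a finite criterion in terms of subsemigroups. Clay [7] gives a streamlined account of the case $A=1$, also using such a criterion.

### What is new

The main contribution is the proof of Theorem A in Section 2. It constructs a different order, for which steps 1–4 are all unnecessary. There is no numerical invariant, no inequality, and no analysis of the positions of three points. The only fact used about orders is that the lexicographic order on a finite product of ordered sets is an order. The passage between stabilizers and local orders is routine and is the same as in [1]; it is included in full.

I have not found this construction in the literature. The general idea of building an order by iteration was used for free groups by Holland and Medvedev; see the account in [6].

Section 3 proves Theorem B. The claim there is more modest. The strategy is still that of Burns and Hale, but one condition on triples replaces the subsemigroups and their finite criterion. Section 4 deduces the results of [1] on cyclic subgroups.

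No result of [1] or [10] is used.

## 2. Proof of Theorem A

### The order

Call the vertices and edges of a tree $T$ its *nodes*, so that there are two *types* of node. Make each edge adjacent to its two endpoints. The nodes then form a tree, the barycentric subdivision of $T$, in which the types alternate along every path. Paths, distances and subtrees refer to this tree.

Let $N(t)$ be the set of neighbours of a node $t$. For a node $x\ne t$, let $x_t\in N(t)$ be the first step from $t$ towards $x$. For nodes $x,y$ of the same type, let $B(x,y)$ be the set of nodes of the other type on the path from $x$ to $y$. This set is finite, and it is empty exactly when $x=y$. For every node $t$ of the other type,

$$x_t\ne y_t\iff t\in B(x,y),\tag{1}$$

since both sides say that removing $t$ separates $x$ from $y$.

Suppose that each set $N(t)$ carries an order $<_t$. For nodes $x,y$ of the same type, define

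$$x<y\iff B(x,y)\text{ has a least element }t,\text{ and }x_t<_t y_t.\tag{2}$$

Here "least" means that $t<s$ for every other $s\in B(x,y)$. Any two elements of $B(x,y)$ are closer together than $x$ and $y$ are. Hence (2) defines a relation by recursion on distance.

**Lemma 1.** *The relation $<$ is an order on the nodes of each type.*

*Proof.* Any three nodes lie in a finite subtree. So it suffices to prove the statement for the nodes of a finite subtree $U$, which we do by induction on $|U|$, starting from the empty set.

Delete the nodes of $U$ that have fewer than two neighbours in $U$. What remains is a smaller, possibly empty, subtree $U'$. It contains $B(x,y)$ for all $x,y\in U$ of the same type.

Fix a type. By induction, the nodes of $U'$ of the other type can be listed in increasing order as $t_1<\dots<t_k$. To each $x\in U$ of the fixed type, assign the word

$$w(x)=(x_{t_1},\dots,x_{t_k})\in N(t_1)\times\dots\times N(t_k).$$

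By (1), the words $w(x)$ and $w(y)$ differ exactly at the positions belonging to $B(x,y)$. Thus $w$ is injective, and (2) says that $x<y$ if and only if $w(x)$ precedes $w(y)$ lexicographically. So $<$ is an order on the nodes of $U$ of the fixed type. ∎

### The group action

*Proof of Theorem A.* We first choose the orders $<_t$. For an edge $e$, put $\iota e<_e\tau e$.

Next take one vertex $v$ from each $G$-orbit. The set $N(v)$ is a disjoint union of $G_v$-orbits, each of the form $G_v/G_e$. By hypothesis, each of these has a $G_v$-invariant order. Placing the orbits one after another, in any order, gives a $G_v$-invariant order $<_v$ on $N(v)$. Transport it to $N(gv)$ by $g\in G$. By $G_v$-invariance, the result depends only on $gv$.

Now $G$ preserves paths, types and the family $(<_t)$. Rule (2) involves nothing else, so by induction on distance $G$ preserves $<$. By Lemma 1, the vertex set and the edge set therefore have $G$-invariant orders. Hence every stabilizer $G_t$ is left relatively convex in $G$.

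If some $G_t$ has a left order $\prec$, we obtain a left order on $G$ by putting $g$ before $h$ when

$$gt<ht,\qquad\text{or}\qquad gt=ht\ \text{ and }\ 1\prec g^{-1}h.$$

Finally, (2) is a terminating algorithm. It compares $x$ and $y$ using only the path between them and the local comparison at each interior node of that path. These are the same data that the formula in [1] uses, so the output orders are effective in the same sense. ∎

**Corollary 2.** *Let $G$ be the fundamental group of a graph of groups in which the image of each edge map is left relatively convex in its vertex group. Then each vertex group is left relatively convex in $G$. If some vertex group is left orderable, then so is $G$. Effective input orders give effective output orders.*

*Proof.* In the Bass–Serre tree [14, §I.5], each vertex group is a vertex stabilizer. Each inclusion of an edge stabilizer in the stabilizer of an endpoint is conjugate to the inclusion of the image of an edge map in its vertex group. Apply Theorem A. ∎

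Taking trivial edge groups shows that every free factor of a left-orderable group is left relatively convex.

### Comparison with the Dicks–Šunić order

The two orders are different. Let $e$ be an edge from $v$ to $u$ and let $f$ be an edge from $v$ to $z$, with $e<_v f$. Since $B(e,f)=\{v\}$, we have $e<f$. Thus $u$ and $z$ are compared at $e$. There $z_e=\iota e$ and $u_e=\tau e$, so $z<u$. The signed count is $r(u,z)=-1+1+1>0$, which gives the opposite answer.

The signed count keeps one advantage: it is a closed formula that can be evaluated in one pass along the path. Rule (2) takes polynomially many steps in the length of the path, if one tabulates the comparisons between its nodes in order of increasing distance.

## 3. Proof of Theorem B

A *sign* on a subset $X$ of a group is a map $\sigma:X\to\{-1,0,1\}$ with the following property:

> If $x,y,z\in X$ and $xyz=1$, then the values $\sigma(x),\sigma(y),\sigma(z)$ are all zero or include both $1$ and $-1$.

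**Lemma 3.** *A subgroup $K$ of a group $H$ is left relatively convex if and only if it is the zero set of a sign on $H$.*

*Proof.* Given an invariant order on $H/K$, let $\sigma(h)$ be $1$, $0$ or $-1$ according as $hK$ is above, equal to or below $K$. If $xyz=1$, then $\sigma(x),\sigma(y),\sigma(z)$ are the directions of the steps in the round trip $K,\ xK,\ xyK,\ K$. A round trip that moves at all goes both up and down, so $\sigma$ is a sign.

Conversely, let $\sigma$ be a sign with zero set $K$. Write $a\preceq b$ if $\sigma(a^{-1}b)\ge0$. This relation is left invariant. The triple $(h,h^{-1},1)$ gives $\sigma(h^{-1})=-\sigma(h)$. Hence any two elements are comparable, and $a\preceq b\preceq a$ holds exactly when $aK=bK$. If $a\preceq b\preceq c$, the triple $(a^{-1}b,\,b^{-1}c,\,c^{-1}a)$ gives $\sigma(c^{-1}a)\le0$, so $a\preceq c$. Thus $\preceq$ induces an invariant order on $H/K$. ∎

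*Proof of Theorem B.* We show by induction on $|X|$ that every finite $X\subseteq G$ has a sign with zero set $X\cap A$. If $X\subseteq A$, take the zero map.

Otherwise pick $x_0\in X\setminus A$. Replacing each $a\in X\cap A$ by $ax_0$ shows that $H=\langle X\rangle$ is generated by a nonempty finite subset of $G\setminus A$. By the hypothesis and Lemma 3, there is a sign $\rho$ on $H$ whose zero set $K$ is a proper subgroup containing $H\cap A$.

As $X$ generates $H$, the set $X\cap K$ is smaller than $X$. So it has a sign with zero set $X\cap K\cap A=X\cap A$. Extend this map to $X$ by using $\rho$ on $X\setminus K$. The extension has zero set $X\cap A$. It is a sign, because a triple with product $1$ either lies in $K$ or receives both $1$ and $-1$ from $\rho$. This completes the induction.

For finite $X$, let $S_X$ be the set of maps $G\to\{-1,0,1\}$ whose restriction to $X$ is a sign with zero set $X\cap A$. These are nonempty closed subsets of the compact space $\{-1,0,1\}^G$, and $S_{X\cup X'}\subseteq S_X\cap S_{X'}$. Hence they have a common element. It is a sign on $G$ with zero set $A$, and Lemma 3 finishes the proof. ∎

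## 4. Maximal cyclic subgroups

In [1], free groups, surface groups, right-angled Artin groups and nilpotent groups are treated by separate arguments. The following statement covers them together. A *bi-order* on a group is an order invariant under multiplication on both sides. The use of the conjugation action is known: see [9, Lemma 2.2], where the corresponding result for bi-orderable groups is attributed to Clay.

**Corollary 4.** *Let $G$ be a torsion-free group in which every nonabelian finitely generated subgroup has a nonabelian bi-orderable quotient. Let $A$ be maximal among the abelian subgroups of $G$ that can be generated by $n$ elements. Then $A$ is left relatively convex in $G$. In particular, every maximal cyclic subgroup of $G$ is left relatively convex.*

*Proof.* Let $Y\subseteq G\setminus A$ be finite and nonempty, and put $L=\langle A,Y\rangle$. It suffices to find an order-preserving action of $L$ with a point fixed by $A$ but not by $L$. The stabilizer of that point in $\langle Y\rangle$ is then the subgroup required by Theorem B.

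If $L$ is abelian, it is free abelian of rank greater than $n$, by the maximality of $A$. So some nonzero homomorphism $L\to\mathbb Z$ kills $A$. Let $L$ act on $\mathbb Z$ by the corresponding translations.

Otherwise, let $L$ act by conjugation on a nonabelian bi-ordered quotient $Q$. This action preserves the order. Choose a noncentral element $q\in Q$, taking it in the image of $A$ if that image is not central. In either case $A$ fixes $q$ and $L$ does not. ∎

Free groups and torsion-free nilpotent groups are bi-orderable (see [8]). So are right-angled Artin groups [11], and surface groups other than those of the Klein bottle and the projective plane [13]. Corollary 4 therefore applies to:

- free groups, right-angled Artin groups, these surface groups, and all their subgroups;
- locally residually torsion-free nilpotent groups, since a nontrivial commutator in a finitely generated subgroup survives in a torsion-free nilpotent quotient of that subgroup;
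- torsion-free groups whose nonabelian finitely generated subgroups map onto $\mathbb Z*\mathbb Z$, called *nasmof* groups in [1].

The fundamental group of the projective plane is cyclic, so its only maximal cyclic subgroup is the whole group, which is trivially left relatively convex.
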